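# THE COULOMB BRANCH ACTION ON CHIRAL DIFFERENTIAL OPERATORS FROM GAUGE INVARIANCE OF THE BRST COMPLEX

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a new proof of Butson's theorem that, when the gauge anomaly cancels, the Coulomb branch factorization $\mathbb E_1$ algebra $\mathcal A(G,N)$ acts on the chiral differential operators of $N/G$. The BRST complex of a $D$ module on the loop space of $N$ is gauge invariant, by the explicit operator $g\exp b(g^{-1}dg)$. It therefore defines a functor on a category in which $\mathcal A(G,N)$ is the endomorphism algebra of an object, and this functor sends that object to the chiral differential operators. The proof uses no ind-coherent sheaves, weak loop group actions or convolution module categories.

# 1. INTRODUCTION

**1.1. Background.** Let $X$ be a smooth connected complex curve, $G$ a connected reductive group, $N$ a finite dimensional representation, and $Y=N/G$. These data define two unital factorization algebras on $X$. The first is the Coulomb branch algebra of [BFN18],
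$$\mathcal A(G,N)=C^{\mathrm{BM}}_\bullet(Y_{\mathcal O}\times_{Y_{\mathcal K}}Y_{\mathcal O}),$$
which is an $\mathbb E_1$ algebra under convolution. The second requires the hypothesis of [But20, Remarks 1.4.2 and 16.1.19]:

**(T)** The action of $\mathfrak g_{\mathcal O}$ on the $\beta\gamma$ system $\mathcal D^{\mathrm{ch}}(N)$ is generated by given Kac–Moody currents of level $-\mathrm{Tate}$, that is, minus the Killing form.

It is the equivariant BRST reduction
$$\mathcal D^{\mathrm{ch}}(Y)=C^{\frac\infty2}(\hat{\mathfrak g},\mathfrak g_{\mathcal O},G_{\mathcal O};\mathcal D^{\mathrm{ch}}(N)).$$
Costello and Gaiotto [CG18] predicted that the first acts on the second. This is the main theorem of [But20].

**1.2. Motivation.** The expected reason is outlined in [But20, §14.2]: $\mathcal A(G,N)$ should be the endomorphisms of a $D$ module on $Y_{\mathcal K}$ whose sections are $\mathcal D^{\mathrm{ch}}(Y)$. The difficulty is to define sections on $Y_{\mathcal K}$.

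The proof in §§15–17 of that paper, the only earlier one we know, takes another route. It defines ind-coherent sheaves on formal completions of loop stacks, using the weak $G_{\mathcal K}$ actions of [Ras20]. It makes these sheaves a module over a convolution category, constructs a module object there, and pushes it forward. We instead write down the sections functor and check its gauge invariance by computing three commutators. Associativity of the action and all its higher homotopies then follow from functoriality.

**1.3. Review of earlier work.** Besides Butson's outline, we borrow the following ideas.

- Convolution algebras are endomorphism algebras [ChG97, §8.6]. Ind-completing bounded equivariant complexes follows [AG15].
- Determinant-twisted sections of $D$ modules on loop spaces are due to [KV06]. Weyl algebra modules are related to Coulomb branches in [CCG18] and [BDFRT22].
- Loop group invariance of semi-infinite cohomology appears in various forms in [BD, §7], [FG06] and [Ras20, §9]. We prove the form we need directly, with the operator of Mathai–Quillen and Kalkman [MQ86, Kal93].

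No lemma of [But20] is used. Beyond category theory and the sheaf theory of Appendix A, we quote two results: a criterion for units (Section 2) and the classification of factorizable central extensions (Section 5.2). Neither concerns Coulomb branches or BRST reduction.

**1.4. Overview.** We prove the following, which is [But20, Theorem 1.4.3].

*Theorem* 1.4.1. Assume (T). There is a module structure
$$\mathcal D^{\mathrm{ch}}(Y)\in\mathcal A(G,N)\text{-}\mathrm{Mod}(\mathrm{Alg}^{\mathrm{fact}}_{\mathrm{un}}(X))$$
in which Borel–Moore classes act by the pull–push formula (4.2.1). It is canonically determined by a trivialization of the determinant gerbe of $Y$, and such a trivialization exists.

Chapter 1 shows that every gauge invariant factorization $D$ module on $N_{\mathcal K}$ gives a module over $\mathcal A(G,N)$. Chapter 2 constructs the one that gives $\mathcal D^{\mathrm{ch}}(Y)$.

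*Warning* 1.4.2. We fix two conventions. The higher homotopies of convolution are not written out in [But20]. They are meant to be those of an endomorphism algebra (Definition 12.1.8 and Example A.6.6 there), and we construct them that way. Also, we define equivariant semi-infinite cohomology by the classical BRST complex, as recalled in Section 7.

The ind-coherent statement in the first half of [But20, Theorem 17.0.15] is the intermediate step that we bypass. We do not reprove it, and we do not treat the results given in outline in §§18–19 there.

# Chapter 1. Gauge invariant $D$ modules

## 2. Factorization objects

A *test pair* $(S,x)$ is a smooth affine scheme $S=\operatorname{Spec}R$ with a finite, possibly empty, set $x$ of maps $S\to X$. Let $\mathcal O\subset\mathcal K$ be the functions on the formal neighbourhood of the graphs and on its punctured version. These rings are unchanged by infinitesimal deformations of $x$, so they carry a flat connection $d$ along $S$. Arc and loop spaces are taken over $S$, with $Y_{\mathcal O}=N_{\mathcal O}/G_{\mathcal O}$ and $Y_{\mathcal K}=N_{\mathcal K}/G_{\mathcal K}$.

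Test pairs are the colours of an operad $\mathcal P$. An operation $((S_i,x_i))_i\to(S,x)$ is a family of maps $f_i:S\to S_i$ such that the sets $f_i^*x_i$ have disjoint graphs and union $x$. A *lax factorization object* is a $\mathcal P$-algebra in a $\mathcal P$-monoidal $\infty$-category. It is a *factorization object* if its structure maps are invertible.

For the categories $D(S)$ with the operations $\bigotimes_i f_i^!$, the factorization objects form the usual symmetric monoidal category $\mathrm{Alg}^{\mathrm{fact}}(X)$ of non-unital factorization algebras. Let $\mathbf 1$ be its tensor unit. The next lemma lets us ignore units until the end.

*Lemma* 2.0.1. Let $A$ and $M$ be unital factorization algebras. Suppose that in $\mathrm{Alg}^{\mathrm{fact}}(X)$ the object $A$ is an algebra whose unit is its vacuum, and $M$ is an $A$ module. Then these structures lift canonically to $\mathrm{Alg}^{\mathrm{fact}}_{\mathrm{un}}(X)$.

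*Proof.* By [ABC+24, Proposition C.7.13], the forgetful functor
$$\mathrm{Alg}^{\mathrm{fact}}_{\mathrm{un}}(X)\to\mathrm{Alg}^{\mathrm{fact}}(X)_{\mathbf 1/}$$
is fully faithful. It is also symmetric monoidal. An algebra and a module in the target amount to such a pair $(A,M)$ in $\mathrm{Alg}^{\mathrm{fact}}(X)$ together with a map from $(\mathbf 1,\mathbf 1)$. That is just a map $\mathbf 1\to M$, and we take the vacuum. $\square$

## 3. The Coulomb branch algebra as an endomorphism algebra

**3.1. Iterated fibre products.** Let $\mathcal Z_\bullet$ be the Čech nerve of $Y_{\mathcal O}\to Y_{\mathcal K}$. Explicitly,
$$\mathcal Z_n=\mathcal R_n/G_{\mathcal O},\qquad \mathcal R_n=\{(g_1,\dots,g_n,s)\in\mathrm{Gr}_G^n\times N_{\mathcal O}: s\in g_iN_{\mathcal O}\text{ for all }i\}.$$
Let $Z\subset\mathrm{Gr}_G^n$ be closed, $G_{\mathcal O}$-stable and projective over $S$. Write $N^{(m)}$ and $G^{(m)}$ for jets of order $m$. For large $m$, the scheme $\mathcal R_n|_Z$ is the preimage of a closed subscheme $R_{Z,m}\subset Z\times N^{(m)}$, on which $G_{\mathcal O}$ acts through $G^{(m)}$.

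The $*$-pullback followed by extension by zero embeds $D^b_{\mathrm{hol}}(R_{Z,m}/G^{(m)})$ in $D^*(\mathcal Z_n)$. Let $\mathrm{Con}(\mathcal Z_n)$ be the union of these subcategories. Our presentation singles out one factor $Y_{\mathcal O}$. Any other factor gives the same subcategory, as one sees on the cover where both $G$-bundles are trivialized.

The simplicial maps are ind-proper, and pushforward along them preserves $\mathrm{Con}$. Base change in $S$ and products over $S$ preserve it too. Let $\underline{\mathbb C}\in\mathrm{Con}(Y_{\mathcal O})$ be the $*$-pullback of $\omega_S$.

**3.2. The endomorphism algebra.**

*Definition* 3.2.1. Let
$$\mathcal C=\operatorname*{colim}_{[n]\in\Delta^{\mathrm{op}}}\operatorname{Ind}\mathrm{Con}(\mathcal Z_n)$$
be the colimit of presentable categories under pushforward. Let $\iota_*$ be the functor from the term $n=0$, and put $U=\iota_*\underline{\mathbb C}$.

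As $(S,x)$ varies, $\mathcal C$ is a $\mathcal P$-monoidal module category over $\operatorname{Ind}D^b_{\mathrm{hol}}(S)$, and $U$ is a factorization object of it. Let $\mathbf A$, $\mathbf C$ and $\mathbf D$ be the categories of lax factorization objects in $\operatorname{Ind}D^b_{\mathrm{hol}}(S)$, in $\mathcal C$ and in $D(S)$. Pointwise tensor product makes $\mathbf C$ a module over $\mathbf A$, and there is a symmetric monoidal functor $\mathbf A\to\mathbf D$.

*Proposition* 3.2.2. The object $U$ has an endomorphism algebra in $\mathbf A$. Its image in $\mathbf D$ is the factorization algebra $\mathcal A(G,N)$ with its convolution product.

*Proof.* The functor $-\otimes U$ is $\mathcal P$-monoidal and has a right adjoint over each test pair. By [Lur, Corollary 7.3.2.7], these adjoints assemble into a right adjoint $\mathbf C\to\mathbf A$. Its value on $U$ is an endomorphism object, hence an algebra acting on $U$ [Lur, §4.7.1].

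We compute it over one test pair. The category $\mathcal C$ is also the limit of its terms under the right adjoints $f^!$ of the pushforwards. These satisfy base change, because they do on the finite type stacks of Section 3.1. So [Lur, Theorem 4.7.5.2] identifies the monad $\iota^!\iota_*$ with $\mathsf T=q_{0*}q_1^!$, where $q_0,q_1:\mathcal Z_1\to Y_{\mathcal O}$ are the projections. Thus
$$\underline{\mathrm{End}}(U)=\underline{\mathrm{Hom}}_S(\underline{\mathbb C},\,q_{0*}q_1^!\underline{\mathbb C}).$$
Here $q_1^!\underline{\mathbb C}$ is the colimit over $Z$ of the dualizing complexes of $\mathcal R_1|_Z$, renormalized by the dimension of $N_{\mathcal O}$. The functor $\underline{\mathrm{Hom}}_S(\underline{\mathbb C},-)$ is continuous on the ind-completion, and on $\mathrm{Con}$ it is the ordinary equivariant direct image. We obtain
$$\operatorname*{colim}_Z\,C_\bullet^{\mathrm{BM},G_{\mathcal O}}(\mathcal R_1|_Z),$$
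taken relative to $S$. This is the definition of $\mathcal A(G,N)$.

The lax structure maps are the base change and Künneth maps. They are invertible because, for fixed $Z$ and in a bounded range of degrees, the equivariant direct image is computed on a finite type scheme.

Finally, the composite of two classes $a,a'$ is
$$\underline{\mathbb C}\xrightarrow{a}\mathsf T\underline{\mathbb C}\xrightarrow{\mathsf Ta'}\mathsf T^2\underline{\mathbb C}\to\mathsf T\underline{\mathbb C}.$$
The first two arrows form the intersection class on $\mathcal Z_2$. The last pushes it forward along the map forgetting the middle factor. This is convolution, and $\mathrm{id}_U$ is the class of the diagonal. $\square$

## 4. Modules over the Coulomb branch algebra

**4.1. Gauge invariance.** Let $\mathcal P_G$ be the operad whose operations are those of $\mathcal P$, each followed by an element of the abstract group $G(\mathcal K)$ of its target. The categories $D^!(N_{\mathcal K})$ are $\mathcal P_G$-monoidal.

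*Definition* 4.1.1. A *gauge invariant factorization $D$ module* is a $\mathcal P_G$-algebra $E$ in $D^!(N_{\mathcal K})$ with invertible structure maps.

*Lemma* 4.1.2. Such an $E$ determines factorization objects $E_n\in D^!(\mathcal Z_n)$, compatible with pullback along the simplicial maps.

*Proof.* Let $\mathcal H_n=\mathrm{Gr}_G^n/G_{\mathcal O}$, and let $T\to\mathcal H_n$ be a map from a smooth affine scheme. Then $\mathcal Z_n\times_{\mathcal H_n}T$ is an intersection of $n+1$ lattices in a twisted form of $N_{\mathcal K}$ over $T$. By étale descent, $E$ restricts to it. So it suffices to show that
$$D^!(\mathcal Z_n)\to\lim_{T}D^!(\mathcal Z_n\times_{\mathcal H_n}T)$$
is an equivalence.

Both sides are limits over $Z$ and $m$ of the corresponding categories for $R_{Z,m}/G_{\mathcal O}$. The transition functors in $m$ are the right adjoints of pullback along affine space bundles, which commute with base change. For fixed $Z$ and $m$, (A2) lets $T$ run over all affine schemes of finite type.

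Both sides are then $D(R_{Z,m}/G^{(m)})$. Indeed, the kernel $K$ of $G_{\mathcal O}\to G^{(m)}$ is $\mathbb A^1$-contractible by scaling its Lie algebra. Hence pullback to each power of $K$ is fully faithful, and pullback to $BK$ is an equivalence. This argument applies whether $K$ is tested on all schemes or only on those of finite type. $\square$

**4.2. The action.** Write $p$ for projections to $S$, and $p_*$ for the continuous direct image of (A1).

*Proposition* 4.2.1. For every gauge invariant factorization $D$ module $E$, the object $p_*(E_0\otimes^!\underline{\mathbb C})\in\mathbf D$ is a module over $\mathcal A(G,N)$.

*Proof.* By Lemma 4.1.2 and (A1), the functors $\Phi_n=p_*(E_n\otimes^!-)$ are linear, $\mathcal P$-monoidal and compatible with pushforward along the simplicial maps. They induce a functor $\mathcal C\to D(S)$, and so an $\mathbf A$-linear functor $\Phi:\mathbf C\to\mathbf D$. Since $U$ is a module over its endomorphism algebra, so is $\Phi(U)=\Phi_0(\underline{\mathbb C})$. Apply Proposition 3.2.2. $\square$

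*Remark* 4.2.2. Explicitly, a class $a$ acts by cap product followed by integration:
$$\Phi_0(\underline{\mathbb C})\xrightarrow{a}\Phi_0(q_{0*}q_1^!\underline{\mathbb C})=\Phi_1(q_1^!\underline{\mathbb C})=\Phi_0(q_{1*}q_1^!\underline{\mathbb C})\to\Phi_0(\underline{\mathbb C}).\tag{4.2.1}$$

# Chapter 2. The BRST complex

## 5. The determinant anomaly

**5.1. Consequences of the hypothesis.** The currents in (T) differ from the normally ordered ones by central fields of $\mathcal D^{\mathrm{ch}}(N)$, that is, by one-forms on $X$. Their level is therefore $-\mathrm{tr}_N$, and (T) gives
$$\mathrm{tr}_N(\xi\eta)=\mathrm{tr}_{\mathfrak g}(\xi\eta)\qquad(\xi,\eta\in\mathfrak g).\tag{5.1.1}$$
For a central cocharacter, this says that the squares of its weights on $N$ sum to zero. Hence $G$ acts on both $N$ and $\mathfrak g$ through the semisimple group $H=G/Z(G)^\circ$.

The current of a central element $z\in\mathfrak g$ is now a one-form $\alpha$. Suppose $\alpha\neq0$ and $x\ne\emptyset$. In the BRST complex, $[Q,b(zf)]=\operatorname{Res}(f\alpha)$ for $f\in\mathcal K$. These residues have no common zero on $S$, so the complex is acyclic. Then $\mathcal D^{\mathrm{ch}}(Y)$ is the terminal factorization algebra, which has a unique module structure. **We assume from now on that the central currents vanish.**

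**5.2. Splitting the determinant extension.** A *lattice* in $N_{\mathcal K}$ is an $R$-submodule lying between $N_{\mathcal O}(-mx)$ and $N_{\mathcal O}(mx)$ for some $m$, with projective quotients. Lattices in $\mathfrak g_{\mathcal K}$ are defined likewise. The relative determinant $\mathrm{Det}(L:L')$ is the graded line that is transitive in $L,L'$ and equals $\det(L/L')[\operatorname{rk}L/L']$ when $L'\subset L$. For $g\in H_{\mathcal K}$ put
$$\mathcal L_g=\mathrm{Det}(N_{\mathcal O}:gN_{\mathcal O})\otimes\mathrm{Det}(g\mathfrak g_{\mathcal O}:\mathfrak g_{\mathcal O}).$$
Both factors have degree zero, since $H$ acts with determinant one. So $\mathcal L$ is a factorizable central extension of $H_{\mathcal K}$ by $\mathbb G_m$. A *trivialization of the determinant gerbe* means a factorizable splitting of $\mathcal L$.

*Lemma* 5.2.1. Factorizable splittings of $\mathcal L$ exist, and they form a torsor for the finite group $\Pi=\mathrm{Hom}(\pi_1H,\mathbb C^\times)$. Each has two further properties.

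1. It is the tautological splitting over $H_{\mathcal O}$.
2. Its values on $H(\mathcal K)$ and on $\mathfrak h_{\mathcal K}$ are unchanged by first order deformations of $x$.

*Proof.* We use [Zha23, Corollary C], which builds on [TZ19]. In characteristic zero, the Picard groupoid of factorizable central extensions of $H_{\mathcal K}$ by $\mathbb G_m$ is equivalent to that of Brylinski–Deligne triples on $X$. The first entry of a triple is the level, a quadratic form on cocharacters. Triples of level zero are homomorphisms from $\pi_1H$ to the Picard groupoid of $X$, that is, $\Pi$-torsors on $X$.

The level of $\mathcal L$ vanishes by (5.1.1), so $\mathcal L$ gives a $\Pi$-torsor. It is constructed from formal discs, so its formation commutes with étale maps of curves. It is trivial on $\mathbb A^1$, hence on a dense open subset of $X$, hence on the normal curve $X$. Its sections are the splittings.

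For (1), the two splittings differ by a character of $H_{\mathcal O}$. This group scheme is reduced over $S$, and its fibres have no nontrivial characters.

For (2), the two splittings over $S[\epsilon]$ have ratio $1+\epsilon a$ for a homomorphism $a:H_{\mathcal K}\to\mathbb G_a$. Each function $a(g)$ vanishes at all closed points of $S$, because $H(\mathbb C(\!(t)\!))$ has finite abelianization. The differential of $a$ vanishes because $\mathfrak h_{\mathcal K}$ is perfect. $\square$

Fix a splitting. This is the only choice in the construction, and it is unique if $H$ is simply connected.

## 6. Gauge invariance of the BRST complex

**6.1. Fock modules.** Put $V=N_{\mathcal K}$. For lattices $L'\subset L$, view $L/L'$ as a vector bundle over $S$. Then
$$D^*(V)=\operatorname*{colim}_{L'\subset L}D(L/L'),$$
with transition functors $i_*$ for enlarging $L$ and $\pi^*$ for shrinking $L'$ [Ras15]. We represent objects of $D(L/L')$ by complexes of $R$-flat $D$ modules that are right modules along the fibres and left modules along $S$. Until Section 6.3, $M$ denotes a single such module.

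Let $W$ be the Weyl algebra of $V\oplus V^*$, and $W_{L,L'}$ the subalgebra generated by $L\oplus L'^\perp$. It acts on $M$, with $L$ acting by infinitesimal translations and $L'^\perp$ by multiplication.

Let $\Lambda$ be the ghost Fock module. It has Clifford operators $b(\xi)$ of degree $-1$ and $c(\varphi)$ of degree $1$, for $\xi\in\mathfrak g_{\mathcal K}$ and $\varphi\in\mathfrak g_{\mathcal K}^*$. Its vacuum is killed by $b(\mathfrak g_{\mathcal O})$ and $c(\mathfrak g_{\mathcal O}^\perp)$. Define
$$F(M)=(W\otimes_{W_{L,L'}}M)\otimes_R\mathrm{Det}(N_{\mathcal O}:L')\otimes_R\Lambda.$$
By the Poincaré–Birkhoff–Witt theorem, this is $R$-flat and exact in $M$.

The module $i_*M$ is induced from $M$. The module $\pi^*M$ is the induced module tensored with $\mathrm{Det}(\ker\pi)^{-1}$. Transitivity of induction therefore gives compatible identifications
$$F(i_*M)=F(M)=F(\pi^*M).\tag{6.1.1}$$

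Let $g\in G(\mathcal K)$. Transport of structure carries $\mathrm{Det}(N_{\mathcal O}:L')$ to $\mathrm{Det}(gN_{\mathcal O}:gL')$. It carries the vacuum relations of $\Lambda$ to those for $g\mathfrak g_{\mathcal O}$, whose solutions in $\Lambda$ form the line $\mathrm{Det}(g\mathfrak g_{\mathcal O}:\mathfrak g_{\mathcal O})$. So it gives $F(M)\otimes\mathcal L_g\cong F(g_*M)$. The splitting turns this into
$$\tilde g:F(M)\xrightarrow{\ \sim\ }F(g_*M),\qquad\widetilde{gh}=\tilde g\tilde h.$$

The definition of $F(M)$ extends to nilpotent thickenings of $S$: lift the lattices and evaluate the crystal $M$. Any two lifts are dominated by a third pair of lattices, so by (6.1.1) the result does not depend on the lift. It does not depend on a lift of $x$ either, since $\mathcal O$ and $\mathcal K$ do not. Thus $F(M)$ has a flat connection $\nabla$ along $S$, compatible with $d$ on the Weyl and Clifford generators.

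Similarly, $1+\epsilon\xi$ acts trivially on crystals, so $\widetilde{1+\epsilon\xi}=1+\epsilon J(\xi)$ for an operator $J(\xi)$ on $F(M)$.

*Lemma* 6.1.1.

1. The operators $J$ form an action of $\mathfrak g_{\mathcal K}$ that induces the natural action on the Weyl and Clifford generators. Each vector is killed by a lattice.
2. With $\theta=g^{-1}dg\in\Omega^1(S)\otimes_R\mathfrak g_{\mathcal K}$, we have
$$\tilde gJ(\xi)\tilde g^{-1}=J(\mathrm{Ad}_g\xi),\qquad[\nabla,J(\xi)]=J(d\xi),\qquad\tilde g^{-1}\nabla\tilde g=\nabla+J(\theta).$$
3. Let $\delta$ be the constant sheaf on $N_{\mathcal O}$, given by $L=L'=N_{\mathcal O}$ and $M=R$. Then $F(\delta)=\mathcal D^{\mathrm{ch}}(N)\otimes\Lambda$, and $J$ is the sum of the currents of (T) and the ghost currents.

*Proof.* The commutation relations in (1) and the first identity in (2) come from differentiating $\widetilde{gh}=\tilde g\tilde h$ and the intertwining property of $\tilde g$.

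A sufficiently small $\xi\in\mathfrak g_{\mathcal O}$ acts trivially on $L/L'$ and on the determinant line. By Lemma 5.2.1(1), $J(\xi)$ then kills the generating subspace $M\otimes\mathrm{Det}\otimes|0\rangle$. Its commutator with any fixed generator tends to zero with $\xi$, and sufficiently small generators kill any given vector. This completes (1).

A vector field $\tau$ gives two retractions $r_0,r_1:S[\epsilon]\to S$, with
$$r_1^*v=r_0^*v+\epsilon\nabla_\tau v,\qquad r_1^*g=r_0^*g\cdot(1+\epsilon\theta(\tau)).$$
By Lemma 5.2.1(2), both retractions give the same splitting. Applying $r_1^*$ to $J(\xi)v$ and to $\tilde gv$ gives the other two identities of (2).

In (3), $F(\delta)$ is the $\beta\gamma$–$bc$ Fock module by definition. The two actions of $\mathfrak g_{\mathcal K}$ have the same commutators with all generators, so they differ by scalars. These scalars form a character of $\mathfrak g_{\mathcal K}$. It vanishes on the derived subalgebra, and both actions are zero on the centre. $\square$

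**6.2. The differential.** The following is the usual characterization of the BRST charge [BD04, §3.8]. Let $\partial$ be the Chevalley–Eilenberg differential.

*Lemma* 6.2.1. There is a unique $R$-linear operator $Q$ of degree one on $F(M)$ with
$$[Q,b(\xi)]=J(\xi),\qquad[Q,c(\varphi)]=c(\partial\varphi).$$
It squares to zero and commutes with $\nabla$ and with every $\tilde g$.

*Proof.* Call a vector primitive if $b(\mathfrak g_{\mathcal O})$ and $c(\mathfrak g_{\mathcal O}^\perp)$ kill it. The primitive vectors lie in a single degree and generate $F(M)$ under the Clifford algebra. Hence:

$(*)$ An operator of nonzero degree that supercommutes with all $b$ and $c$ is zero.

This gives uniqueness. For existence, put $Qv=\sum_a c(e^a)J(e_a)v$ on primitive vectors, where $e_a$ is a local topological basis of $\mathfrak g_{\mathcal O}$. The sum is finite by Lemma 6.1.1(1). The prescribed commutators respect the Clifford relations by Cartan's formulas. They respect the relations defining primitive vectors because $\mathfrak g_{\mathcal O}$ is a subalgebra. So they extend $Q$ to $F(M)$.

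Using Lemma 6.1.1, apply $(*)$ in turn to $[J(\xi),Q]$, to $Q^2$, to $[\nabla_\tau,Q]$ and to $\tilde g^{-1}Q\tilde g-Q$. $\square$

Consider the dg module over $\Omega^\bullet(S)$
$$B(M)=\big(\Omega^\bullet(S)\otimes_RF(M),\ \nabla+Q\big).$$
The map $\tilde g$ does not commute with its differential, but the ghosts correct it.

*Proposition* 6.2.2. The operator
$$\hat g=\tilde g\,\exp b(g^{-1}dg)$$
is an isomorphism of dg modules $B(M)\to B(g_*M)$, and $\widehat{gh}=\hat g\hat h$.

*Proof.* The operator $\beta=b(\theta)$ has total degree zero. It is nilpotent because it raises the form degree. With the Koszul sign rule,
$$[\beta,\nabla]=-b(d\theta),\qquad[\beta,Q]=J(\theta),\qquad[\beta,J(\theta)]=-b([\theta,\theta]),$$
and all further commutators with $\beta$ vanish. Therefore
$$e^{\beta}(\nabla+Q)e^{-\beta}=\nabla+J(\theta)+Q-b\big(d\theta+\tfrac12[\theta,\theta]\big).$$
The last term is zero by the Maurer–Cartan equation. The remaining terms equal $\tilde g^{-1}(\nabla+Q)\tilde g$ by Lemmas 6.1.1(2) and 6.2.1. So $\hat g$ commutes with the differentials.

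Multiplicativity follows from $\theta_{gh}=\mathrm{Ad}_{h^{-1}}\theta_g+\theta_h$, since the operators $b(\theta)$ commute with one another. $\square$

*Example* 6.2.3. Take $G=\mathbb G_m$, $N=0$, $X=S=\mathbb A^1$ and $g=(t-x)^n$. Then $\tilde g$ is the identity, while $\hat g=1-n\,dx\,b\big((t-x)^{-1}\big)$. The monopole charge $n$ enters only through the ghost correction.

**6.3. The sections functor.**

*Corollary* 6.3.1. There is a gauge invariant factorization $D$ module $E$ with $p_*(E\otimes^!M)=B(M)$, whose invariance is given by the maps $\hat g$.

*Proof.* Extend $B$ to complexes by direct sum totalization. The ring of differential operators on $L/L'$ has finite global dimension, so an acyclic complex has a finite resolution by contractible complexes of projectives. As $B$ is an exact dg functor, it takes quasi-isomorphisms to the weak equivalences of (A3). It also preserves direct sums. Hence it defines continuous functors $D(L/L')\to D(S)$.

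By construction, $F$, $\nabla$ and $\tilde g$ are compatible with:

- the identifications (6.1.1);
- base change in $S$;
- tensoring by $D$ modules on $S$;
- tensor products for disjoint sets of points, since the splitting is factorizable.

The same then holds for $J$ and $\hat g$, and for $Q$ by uniqueness. These compatibilities are isomorphisms of dg modules, and their associativity, symmetry and cocycle conditions are equalities. Since $R$ is regular and our modules are $R$-flat, all the functors involved are computed termwise. The whole structure therefore passes to the localizations and to the colimit over lattices.

We obtain a $\mathcal P_G$-monoidal family of continuous linear functors $D^*(V)\to D(S)$. By (A1), such a family is a gauge invariant factorization $D$ module. $\square$

## 7. The action on chiral differential operators

We first recall the definition of $\mathcal D^{\mathrm{ch}}(Y)$. The group $G_{\mathcal O}$ acts on the BRST complex $(\mathcal D^{\mathrm{ch}}(N)\otimes\Lambda,Q)$, and the operators $b(\xi)$ for $\xi\in\mathfrak g_{\mathcal O}$ are homotopies for the action of its Lie algebra. This strongly equivariant complex is a $D$ module on $BG_{\mathcal O}$. On de Rham complexes, its gluing map for $g\in G(\mathcal O)$ is $g\exp b(g^{-1}dg)$. Its continuous direct image to $S$ is the equivariant semi-infinite cohomology $\mathcal D^{\mathrm{ch}}(Y)$.

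*Proof of Theorem* 1.4.1. Lemma 5.2.1 provides the trivialization, and Section 5.1 reduces us to the case of vanishing central currents. Take $E$ from Corollary 6.3.1. By Proposition 4.2.1, $\mathcal A(G,N)$ acts on $p_*(E_0\otimes^!\underline{\mathbb C})$.

Compute this direct image in two steps, along $Y_{\mathcal O}\to BG_{\mathcal O}\to S$. By base change, the first step gives the $D$ module on $BG_{\mathcal O}$ with values $B(\delta)$ and gluing maps $\hat g$ for $g\in G(\mathcal O)$. By Lemmas 6.1.1(3) and 6.2.1, $B(\delta)$ is the de Rham complex of the BRST complex of $\mathcal D^{\mathrm{ch}}(N)$. By Lemma 5.2.1(1), $\tilde g$ is the usual action of $g$. The second step therefore gives
$$p_*(E_0\otimes^!\underline{\mathbb C})=\mathcal D^{\mathrm{ch}}(Y),$$
compatibly with factorization.

Both the algebra and the module lie in the full subcategory $\mathrm{Alg}^{\mathrm{fact}}(X)\subset\mathbf D$. The unit of $\mathcal A(G,N)$ is the class of the diagonal, which is its vacuum. Lemma 2.0.1 lifts the action to unital factorization algebras. $\square$

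# Appendix A. Sheaf theory

We use the six operations for holonomic $D$ modules on finite type quotient stacks, together with the following standard facts.

**(A1) Duality** [Ras15, DG13]. For a prestack $p:\mathcal Y\to S$, there is a covariant category $D^*(\mathcal Y)$ and a contravariant category $D^!(\mathcal Y)$. The assignment $E\mapsto p_*(E\otimes^!-)$ identifies $D^!(\mathcal Y)$ with the continuous $D(S)$-linear functors $D^*(\mathcal Y)\to D(S)$. It exchanges $f^!$ with precomposition by $f_*$. The functor $D^*$ and this identification commute with base change in $S$ and with products over $S$. On a finite type quotient stack, $D^*$ is the usual category of $D$ modules and $p_*$ is the continuous, or renormalized, direct image.

**(A2) Smooth test schemes.** Let $Z'\to Z$ be a map of finite type schemes. Then $D(Z')=\lim_TD(Z'\times_ZT)$, where $T$ runs over the smooth affine schemes mapping to $Z$.

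Indeed, $D$ modules satisfy h-descent [GR14], and cdh sheaves on finite type schemes are hypercomplete [Voe10]. Smooth affine schemes form a basis of the cdh topology by resolution of singularities. A hypersheaf is the right Kan extension of its restriction to a basis [Man22, Proposition A.3.11].

**(A3) De Rham modules** [BD04, §2.1]. Let $S=\operatorname{Spec}R$ be smooth. Consider dg modules $P$ over $\Omega^\bullet(S)$ whose underlying graded module is $\Omega^\bullet(S)\otimes_RP_0$ with $P_0$ flat. Call a map a weak equivalence if it is a quasi-isomorphism modulo $\Omega^{>0}$. The de Rham functor identifies $D(S)$ with the localization of this category, compatibly with $f^!$ and $\otimes^!$.

The usual statement inverts the maps that become quasi-isomorphisms on $P\otimes_R\mathcal D_S$. These are the same maps. The inclusion of $\Omega^{\mathrm{top}}P$ in $P\otimes_R\mathcal D_S$ is a quasi-isomorphism, because its cokernel is filtered by acyclic Koszul complexes.
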